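\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uni}{\mathcal{X}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\trans}{\mathcal{T}_{\mathcal{M}}}
\newcommand{\concepts}{\mathcal{C}}
\newcommand{\scloc}{\mathrm{sc}^{\ell_\infty,\mathrm{loc}}_{\varepsilon,0}}
\newcommand{\tv}{\mathrm{D}_{\mathrm{TV}}}
\newcommand{\kl}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Extracting Factorizations from \\ Locally Private Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

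\begin{document}
\maketitle

\begin{abstract}
Edmonds, Nikolov, and Ullman (STOC 2020) showed that the approximate $\gamma_2$
norm of a workload of linear queries bounds from below the sample complexity of
answering it under non-interactive local differential privacy. We give a short,
self-contained proof that reads a factorization of the workload off the
mechanism.
\begin{itemize}
\item One factor lists the likelihood ratios of the local randomizers. Each row
of the other factor is a separating hyperplane. The proof uses no dual norm,
Grothendieck factorization, binning, or symmetrization.
\item The resulting bound is stronger. It loses a constant factor in the accuracy
$\alpha$ instead of a factor $\log(1/\alpha)$, and it needs only that each query
is answered accurately on its own.
\end{itemize}
The same argument removes the $\log(1/\alpha)$ loss from the known lower bound
for agnostic learning in this model.
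\end{abstract}

\section{Introduction}

In the non-interactive local model of differential privacy~\cite{DMNS06,KLNRS08},
each of $n$ users sends a single randomized message about their data point, and
an analyst sees nothing else. A basic task for the analyst is to estimate a
workload of \emph{linear queries}, that is, the averages of several given
functions over the users' data. One approach is to approximate the matrix of the
workload by a product $RA$, estimate the queries in $A$ privately, and multiply
the estimates by $R$. The main theorem of Edmonds, Nikolov, and
Ullman~\cite{ENU20} says that no mechanism in this model does much better than
the best such \emph{factorization mechanism}.

Their proof starts from a dual certificate that no good factorization exists,
and turns it, in several stages, into two families of hard input distributions.
The subsequent work of Edmonds, Nikolov, and Pitassi~\cite{ENP22} on agnostic
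learning takes the same route, and we know of no other proof. The statement of
the theorem suggests a more direct question.
\begin{quotation}
\noindent\emph{Given an accurate locally private mechanism, can we find a good
factorization inside it?}
\end{quotation}
We show that we can. This has two consequences:
\begin{enumerate}
\item The lower bound of~\cite{ENU20} for the local model follows from three
lemmas, each proved in a few lines from textbook facts.
\item The logarithmic loss in accuracy disappears, both from this lower bound and
from the agnostic learning lower bound of~\cite{ENP22}.
\end{enumerate}
The separate results of~\cite{ENU20} on the central model are not treated here.

\subsection{Background: Workloads and Approximate Factorizations}

A workload $Q$ is a set of $k$ functions $q:\uni\to\R$ on a finite universe
$\uni$, and its matrix $W\in\R^{Q\times\uni}$ has entries $q(x)$. We write
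$\scloc(Q,\alpha)$ for the least number of users with which a non-interactive
$\eps$-locally private mechanism answers $Q$ with expected $\ell_\infty$ error at
most $\alpha$ on every dataset. The quantity $\gamma_2(W,\alpha)$ is the least
value of $\|R\|_{2\to\infty}\|A\|_{1\to2}$ over products $RA$ that are within
$\alpha$ of $W$ in every entry. Section~\ref{sec:prelims} has the full
definitions.

\mypar{Centering} Adding a constant to a query does not change how hard it is to
answer. We therefore fix an arbitrary $x_0\in\uni$ and let $W_0$ be the matrix
with entries $q(x)-q(x_0)$. The difference $W-W_0$ is a column of $W$ times the
all-ones row, so the triangle inequality for $\gamma_2$ gives
\begin{equation}\label{eq:center}
\gamma_2(W_0,\alpha)\ \ge\ \gamma_2(W,\alpha)-\max_{q,x}|q(x)|.
\end{equation}

\mypar{The Upper Bound} For $\eps\in(0,1]$, the local factorization mechanism
of~\cite[Theorem~10]{ENU20}, applied to $W_0$, shows that
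\begin{equation}\label{eq:upper}
\scloc(Q,\alpha)
=O\left(1+\frac{\gamma_2(W_0,\alpha/2)^2\log 2k}{\eps^2\alpha^2}\right).
\end{equation}
We quote this bound only for comparison.

\subsection{Our Results}

\subsubsection{Linear Queries in the Local Model}

The theorem we reprove is Theorem~1 of~\cite{ENU20}, whose formal version is
Theorem~23 there.

\begin{theorem}[\cite{ENU20}]\label{thm:enu}
Let $\alpha,\eps\in(0,1]$, and let $Q$ be a workload of $k$ queries with values
in $[-1,1]$ and matrix $W$.\footnote{The normalization is implicit
in~\cite{ENU20}, where it is used for uniform convergence. Without it the
statement fails for a single large constant query.} There is an
$\alpha'=\Omega(\alpha/\log(1/\alpha))$ such that, if
\begin{equation}\label{eq:side}
\frac{\gamma_2(W,\alpha)^2}{\eps^2\alpha^2}\ \ge\
\frac{C\log 2k}{(\alpha')^2}+\frac{C}{\eps^2(\alpha')^2}
\end{equation}
for a sufficiently large absolute constant $C$, then
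\[
\scloc(Q,\alpha')=\Omega\left(\frac{\gamma_2(W,\alpha)^2}{\eps^2\alpha^2}\right).
\]
\end{theorem}

As usual, $\log(1/\alpha)$ is understood to be at least $1$. We prove the
following stronger statement, which has no side condition and no normalization.

\begin{theorem}\label{thm:main}
For every workload $Q$, every $\eps\in(0,1]$, and every $\alpha>0$,
\[
\scloc(Q,\alpha/28)\ \ge\ \frac{\gamma_2(W_0,\alpha)^2}{36\,\eps^2\alpha^2}.
\]
\end{theorem}

Theorem~\ref{thm:enu} follows with $\alpha'=\alpha/28$. Indeed, for $C\ge1$ the
last term of~\eqref{eq:side} already forces $\gamma_2(W,\alpha)\ge2$, and
then~\eqref{eq:center} gives $\gamma_2(W_0,\alpha)\ge\gamma_2(W,\alpha)/2$.
Theorem~\ref{thm:main} and the upper bound~\eqref{eq:upper} differ only by a
constant factor in the accuracy and a factor $O(\log 2k)$ in the number of users.

\begin{remark}
The proof uses only a bound on the expected error of each query separately,
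which is weaker than a bound on the expected $\ell_\infty$ error. Like the proof
in~\cite{ENU20}, it also covers the estimation of population means from i.i.d.\
samples; see Theorem~\ref{thm:population}.
\end{remark}

\subsubsection{Agnostic Learning in the Local Model}

Let $D$ be the sign matrix of a concept class. In~\cite{ENU20} the lower bound is
extended to agnostic learners that also report the loss of their hypothesis.
In~\cite{ENP22} this requirement is dropped: any agnostic learner with accuracy
$\alpha'$ needs $\Omega((\gamma_2(D,\alpha)-1)^2/\eps^2\alpha^2)$ samples when
$\gamma_2(D,\alpha)\ge 1$, for some $\alpha'=\Omega(\alpha/\log(1/\alpha))$. In
Section~\ref{sec:learning} we obtain this bound with $\alpha'=\alpha/4$ from two
of our three lemmas.

\subsection{Techniques}

\mypar{The right factor} To each $x\in\uni$ we assign a vector $a_x$ that lists
the centered likelihood ratios of all $n$ randomizers on input $x$. These vectors
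are the columns of $A$, and privacy says that they have length $O(\eps\sqrt n)$.
The transcripts produced by two data distributions $\lambda$ and $\mu$ are within
$\|A(\lambda-\mu)\|_2$ in total variation. The $\chi^2$ calculation behind this
is standard in local privacy~\cite{DJW18,DR18}, and Acharya, Canonne, and
Tyagi~\cite{ACT20} express such bounds through a quadratic form attached to the
randomizer. The calculation also opens the proof of~\cite[Lemma~11]{ENU20}, which
then replaces the likelihood ratios by a worst-case bounded function. We keep the
likelihood ratios, because they are half of the factorization.

\mypar{The left factor} If the mechanism estimates $q$ accurately, then
$q(\lambda)$ is close to $q(\mu)$ whenever $A\lambda$ is close to $A\mu$. This is
Le~Cam's two-point method. A separating hyperplane then shows that $q(x)$ is
close to an affine function of $a_x$ with slope $O(\alpha)$, and the slope is the
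row of $R$ indexed by $q$. That the two-point method is tight for a single linear
functional goes back to Donoho and Liu~\cite{DL91}. Juditsky and
Nemirovski~\cite{JN09} and Polyanskiy and Wu~\cite{PW19} explain this by convex
duality, and Rohde and Steinberger~\cite{RS20} develop the theory under local
privacy. Our separation lemma is an elementary instance of that duality. Our
observation is that, for a non-interactive mechanism, \emph{one matrix $A$ serves
all queries}. Since $\|R\|_{2\to\infty}$ is a maximum over rows, the queries can
then be handled one at a time.

This is where the proof becomes shorter. The dual certificate in~\cite{ENU20}
spreads its weight over all queries, and gives hardness only on average over
them. Exponential binning is needed to make the gaps uniform, which costs the
factor $\log(1/\alpha)$. A factorization theorem of Grothendieck and a second
reweighting are needed to pass from an $L_1$ average to an $L_2$ average. A
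reduction to symmetric workloads is needed to turn signed rows into
distributions. None of these steps has a counterpart here.

\mypar{Empirical versus population error} The two-point method concerns
distributions, whereas sample complexity is defined for fixed datasets. Uniform
convergence would bridge the gap, as in~\cite{ENU20}, at the price of a side
condition. We use instead that a local randomizer ignores its input with
probability $e^{-\eps}$. This is the privacy blanket decomposition of Balle,
Bell, Gasc\'on, and Nissim~\cite{BBGN19}; see also~\cite{JMNR19}. Resampling the
ignored inputs shows that the sampling error is at most a constant times the
error of the mechanism. A related resampling argument is used by Jung et
al.~\cite{JLNRSS20} to prove that privacy implies generalization.

\section{Preliminaries}\label{sec:prelims}

\subsection{Norms}

For a matrix $M$, we write $\|M\|_{1\to2}$ for the largest Euclidean norm of a
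column, $\|M\|_{2\to\infty}$ for the largest Euclidean norm of a row, and
$\|M\|_{1\to\infty}$ for the largest absolute value of an entry. The $\gamma_2$
norm and its approximate version are\footnote{This is the convention
of~\cite{ENP22} and of the lower bound proof in~\cite{ENU20}. The displayed
definition in~\cite{ENU20} has $\alpha/2$ in place of $\alpha$. To obtain
Theorem~\ref{thm:enu} under that reading, apply Theorem~\ref{thm:main} with
$\alpha/2$.}
\begin{align*}
\gamma_2(M)&=\min\{\|R\|_{2\to\infty}\|A\|_{1\to2}: RA=M\},\\
\gamma_2(M,\alpha)&=\min\{\gamma_2(\widetilde M):
\|M-\widetilde M\|_{1\to\infty}\le\alpha\}.
\end{align*}

\subsection{Local privacy and sample complexity}

An \emph{$\eps$-LDP mechanism} $\mech$ for $n$ users has randomizers
$\mech_1,\dots,\mech_n$, with independent coins, such that
$\Pr[\mech_i(x)\in E]\le e^\eps\Pr[\mech_i(x')\in E]$ for all $x,x'\in\uni$ and
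all events $E$. On a dataset $X=(x_1,\dots,x_n)$, its output $\mech(X)$ is a
possibly randomized function of the \emph{transcript}
$(\mech_1(x_1),\dots,\mech_n(x_n))$. We write $\trans(\mu^n)$ for the law of the
transcript when the $x_i$ are drawn independently from $\mu$.

We regard queries and distributions as vectors in $\R^\uni$, and write $e_x$ for
the point mass at $x$. The value of $q$ on a distribution is $q(\mu)=q^\top\mu$,
and its value on a dataset is $q(X)=\frac1n\sum_i q(x_i)$. The estimate that
$\mech$ gives for $q$ is denoted by $\mech(X)_q$. Then $\scloc(Q,\alpha)$ is the
least $n$ for which some $\eps$-LDP mechanism satisfies
$\E\max_{q\in Q}|\mech(X)_q-q(X)|\le\alpha$ for all $X\in\uni^n$.

\subsection{Standard facts}

Two distributions at total variation distance $\tau$ can be coupled to agree
with probability $1-\tau$, and post-processing does not increase this distance.
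KL-divergence is additive over product distributions. If $P$ and $P'$ have
densities $p$ and $p'$ with respect to $\nu$, then
(see~\cite[Section~2.4]{Tsy09})
\begin{equation}\label{eq:pinsker}
2\,\tv(P,P')^2\ \le\ \kl(P\|P')\ \le\ \int\frac{(p-p')^2}{p'}\,d\nu .
\end{equation}
Finally, if $K,L\subseteq\R^m$ are disjoint nonempty convex sets, then some
$\theta\neq0$ satisfies $\theta^\top v\le\theta^\top v'$ for all $v\in K$ and
$v'\in L$~\cite[Theorem~11.3]{Roc70}.

\section{Non-Interactive Local DP: Linear Queries}

We construct the two factors, relate empirical error to population error, and
then combine the three steps. Throughout, $\eps\in(0,1]$ and $\mech$ is an
$\eps$-LDP mechanism for $n$ users. Let $\nu_i$ be the law of $\mech_i(x_0)$. By
privacy, $\mech_i(x)$ has a density $p_{i,x}$ with respect to $\nu_i$, and we may
take
\begin{equation}\label{eq:density}
e^{-\eps}\le p_{i,x}\le e^{\eps},\qquad p_{i,x_0}=1 .
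\end{equation}

\subsection{The Right Factor from Likelihood Ratios}

\begin{lemma}\label{lm:right}
There is a matrix $A\in\R^{d\times\uni}$, for some $d$, with $Ae_{x_0}=0$ and
$\|A\|_{1\to2}\le3\eps\sqrt n$, such that all distributions $\lambda,\mu$ on
$\uni$ satisfy
\[
\tv\bigl(\trans(\lambda^n),\trans(\mu^n)\bigr)\ \le\ \|A(\lambda-\mu)\|_2 .
\]
\end{lemma}

\begin{proof}
For $x\in\uni$, define
\[
a_x=\sqrt{e^\eps/2}\;(p_{1,x}-1,\dots,p_{n,x}-1)\ \in\
L_2(\nu_1)\oplus\dots\oplus L_2(\nu_n).
\]
Let $A$ have these finitely many vectors as its columns, written in an
orthonormal basis of their span. By~\eqref{eq:density}, $a_{x_0}=0$ and
$\|a_x\|_2\le\sqrt{e^\eps/2}\,(e^\eps-1)\sqrt n\le3\eps\sqrt n$.

When the data is drawn from $\mu^n$, the messages are independent, and the $i$-th
has density $p_{i,\mu}=\sum_x\mu(x)p_{i,x}\ge e^{-\eps}$. So~\eqref{eq:pinsker}
and the additivity of KL-divergence give
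\begin{align*}
\tv\bigl(\trans(\lambda^n),\trans(\mu^n)\bigr)^2
&\le\frac12\sum_{i=1}^n\int\frac{(p_{i,\lambda}-p_{i,\mu})^2}{p_{i,\mu}}\,d\nu_i\\
&\le\frac{e^\eps}{2}\sum_{i=1}^n\int(p_{i,\lambda}-p_{i,\mu})^2\,d\nu_i
=\|A(\lambda-\mu)\|_2^2 .\qedhere
\end{align*}
\end{proof}

\subsection{The Left Factor from a Separating Hyperplane}

\begin{lemma}\label{lm:left}
Let $A\in\R^{d\times\uni}$, $q\in\R^\uni$, and $\alpha,\rho>0$, and let
$U\subseteq\R^\uni$ be a nonempty convex set with $U=-U$. Suppose that
$q^\top u\le\alpha$ for every $u\in U$ with $\|Au\|_2\le\rho$. Then there is an
$r\in\R^d$ such that
\[
\|r\|_2\le\alpha/\rho\qquad\text{and}\qquad
|q^\top u-r^\top Au|\le\alpha\quad\text{for all }u\in U.
\]
\end{lemma}

\begin{proof}
The hypothesis says that the convex sets
\[
\{(Au,\,q^\top u):u\in U\}\qquad\text{and}\qquad
\{(y,t):\|y\|_2\le\rho,\ t>\alpha\}
\]
in $\R^d\times\R$ are disjoint. So there is a pair $(r,s)\ne0$ with
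$s\,q^\top u-r^\top Au\le st-r^\top y$ for all such $u$, $y$, and $t$. Letting
$t\to\infty$ shows that $s\ge0$. Taking the infimum over $y$ and $t$ then gives
\begin{equation}\label{eq:separate}
s\,q^\top u-r^\top Au\ \le\ s\alpha-\rho\|r\|_2\qquad\text{for all }u\in U.
\end{equation}
At $u=0$ this reads $\rho\|r\|_2\le s\alpha$. In particular $s\neq0$, so we may
rescale to $s=1$, and then $\|r\|_2\le\alpha/\rho$. The second claim follows by
applying~\eqref{eq:separate} to $u$ and to $-u$.
\end{proof}

\subsection{From Empirical to Population Error}

\begin{lemma}\label{lm:transfer}
Suppose that $\E|\mech(X)_q-q(X)|\le\eta$ for every fixed dataset $X\in\uni^n$.
Then $\E_{X\sim\mu^n}|\mech(X)_q-q(\mu)|\le7\eta$ for every distribution $\mu$.
\end{lemma}

\begin{proof}
By~\eqref{eq:density}, user $i$ can produce their message as follows. With
probability $e^{-\eps}$ they ignore $x_i$ and sample from $\nu_i$, and otherwise
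they sample from the density $(p_{i,x_i}-e^{-\eps})/(1-e^{-\eps})$. Draw
$X\sim\mu^n$, run $\mech$ in this way, and let $Y$ be its estimate for $q$. The
set $S$ of users who ignored their input is independent of $X$.

Obtain $X'$ from $X$ by replacing each $x_i$ with $i\in S$ by a fresh sample from
$\mu$. The mechanism read neither the replaced points nor the fresh ones, so
$(X',Y)$ has the same law as $(X,Y)$. Hence
\[
\E|q(X)-q(X')|\le\E|q(X)-Y|+\E|Y-q(X')|\le2\eta .
\]
Each point is replaced with probability $e^{-\eps}$, so
$\E[q(X)-q(X')\mid X]=e^{-\eps}(q(X)-q(\mu))$. By Jensen's inequality,
$\E|q(X)-q(\mu)|\le2e^\eps\eta$. Therefore
$\E|Y-q(\mu)|\le(1+2e^\eps)\eta\le7\eta$.
\end{proof}

\subsection{Lower Bound based on the Two Factors}

\begin{theorem}[Population version of Theorem~\ref{thm:main}]
\label{thm:population}
Let $\alpha>0$, and suppose that $\E_{X\sim\mu^n}|\mech(X)_q-q(\mu)|\le\alpha/4$
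for every $q\in Q$ and every distribution $\mu$ on $\uni$. Then
$\gamma_2(W_0,\alpha)\le6\alpha\eps\sqrt n$.
\end{theorem}

\begin{proof}
Take $A$ from Lemma~\ref{lm:right}, and fix $q\in Q$. Let $\lambda,\mu$ be
distributions with $\|A(\lambda-\mu)\|_2\le\frac12$. The estimates $Y$ and $Y'$
that $\mech$ gives for $q$ on data from $\lambda^n$ and from $\mu^n$ can be
coupled to agree with probability at least $\frac12$. The triangle inequality on
the event $Y=Y'$ gives
\[
\tfrac12\,|q(\lambda)-q(\mu)|\ \le\ \E|Y-q(\lambda)|+\E|Y'-q(\mu)|\ \le\
\tfrac{\alpha}{2}.
\]
So Lemma~\ref{lm:left} applies with $\rho=\frac12$ and with $U$ the set of all
differences $\lambda-\mu$ of two distributions. It provides a vector $r_q$ with
$\|r_q\|_2\le2\alpha$, and the choice $u=e_x-e_{x_0}$ shows that
\[
|q(x)-q(x_0)-r_q^\top Ae_x|\le\alpha\qquad\text{for all }x\in\uni .
\]
Let $R$ be the matrix with rows $r_q^\top$. Then
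$\|W_0-RA\|_{1\to\infty}\le\alpha$ and
$\|R\|_{2\to\infty}\|A\|_{1\to2}\le2\alpha\cdot3\eps\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mech$ has expected $\ell_\infty$ error at most $\alpha/28$ on
every dataset of size $n$. By Lemma~\ref{lm:transfer} with $\eta=\alpha/28$, it
satisfies the hypothesis of Theorem~\ref{thm:population}. Hence
$n\ge\gamma_2(W_0,\alpha)^2/(36\eps^2\alpha^2)$.
\end{proof}

\section{Non-Interactive Local DP: PAC Learning}\label{sec:learning}

Now each user holds a labeled example in $\uni\times\{\pm1\}$. A nonempty concept
class $\concepts\subseteq\{\pm1\}^\uni$ has the matrix
$D\in\R^{\concepts\times\uni}$ with entries $c(x)$. The loss of a hypothesis
$h\in\{\pm1\}^\uni$ on a distribution $\mu$ is
$\Lambda_\mu(h)=\Pr_{(x,y)\sim\mu}[h(x)\ne y]$, and $h$ is
\emph{$\alpha$-optimal} for $\mu$ if
$\Lambda_\mu(h)\le\min_{c\in\concepts}\Lambda_\mu(c)+\alpha$. A mechanism
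\emph{$(\alpha,\beta)$-learns} $\concepts$ with $n$ samples if, for every $\mu$,
its output on data from $\mu^n$ is $\alpha$-optimal for $\mu$ with probability at
least $1-\beta$. The output need not belong to $\concepts$.

The proof below takes two ideas from~\cite{ENP22}: it works with differences of
concepts, and it compares a distribution with the one obtained by flipping its
labels.

\begin{theorem}\label{thm:learning}
Let $\eps\in(0,1]$, $\alpha>0$, and $\beta\in[0,\frac12)$. If an $\eps$-LDP
mechanism $(\alpha/4,\beta)$-learns $\concepts$ with $n$ samples, then
\[
\gamma_2(D,\alpha)\ \le\ 1+\frac{6\alpha\eps\sqrt n}{1/2-\beta}.
\]
\end{theorem}

\begin{proof}
Put $\rho=\frac12-\beta$ and fix $c_0\in\concepts$. Take $A$ from
Lemma~\ref{lm:right} for the universe $\uni\times\{\pm1\}$. Let $B$ have columns
$Ae_{(x,1)}-Ae_{(x,-1)}$ for $x\in\uni$, so that $\|B\|_{1\to2}\le6\eps\sqrt n$.

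Consider $u\in\R^\uni$ with $\|u\|_1\le1$ and $\|Bu\|_2\le\rho$. Choose a
distribution $\kappa$ on $\uni$ with $\kappa(x)\ge|u_x|$ for all $x$, and define
the distributions
\[
\lambda(x,y)=\tfrac12(\kappa(x)+yu_x),\qquad
\mu(x,y)=\tfrac12(\kappa(x)-yu_x).
\]
Then $A(\lambda-\mu)=Bu$, and every hypothesis has
$\Lambda_\lambda(h)=\frac12(1-h^\top u)$ and
$\Lambda_\mu(h)=\frac12(1+h^\top u)$. On data from $\lambda^n$, the output of the
learner is $(\alpha/4)$-optimal for $\lambda$ with probability at least
$1-\beta>\frac12$. By Lemma~\ref{lm:right}, it is $(\alpha/4)$-optimal for $\mu$
with probability at least $1-\beta-\rho=\frac12$. So some $h$ is
$(\alpha/4)$-optimal for both, and every $c\in\concepts$ satisfies
\[
(c-c_0)^\top u=(c-h)^\top u+(h-c_0)^\top u\le\tfrac\alpha2+\tfrac\alpha2=\alpha .
\]

Apply Lemma~\ref{lm:left} to the matrix $B$, the vector $c-c_0$, and the unit
ball $U$ of $\ell_1$. It gives $r_c$ with $\|r_c\|_2\le\alpha/\rho$ and
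$|c(x)-c_0(x)-r_c^\top Be_x|\le\alpha$ for all $x$. If $R$ has rows $r_c^\top$,
then $D$ is within $\alpha$ of $\mathbf{1}c_0^\top+RB$ in every entry, and the
$\gamma_2$ norm of this matrix is at most $1+6\alpha\eps\sqrt n/\rho$.
\end{proof}

\end{document}
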